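\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\dd}{\mathbf d}
\newcommand{\dif}{\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Random walks with drift on the Heisenberg group:\\ Martin boundary and area anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp asymptotics of the Green function, covering every way of going to infinity, are proved for irreducible finitely supported random walks with drift on the three-dimensional discrete Heisenberg group. They determine the Martin boundary, which extends the theorem of Ney and Spitzer to a non-abelian nilpotent group. The boundary consists of a circle of minimal points and a copy of $\Z^2$ made of non-minimal points, which accumulate on the circle. The main theorem allows unbounded steps, and so applies to the regeneration intervals of walks on Heisenberg-periodic graphs. The leading constant contains an area anomaly: the mean area of a regeneration interval, integrated over a family of exponential tilts.
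\end{abstract}

\section{Introduction}

The Martin boundary of a transient random walk is the set of limits of ratios of its Green function. It carries the integral representation of positive harmonic functions, and it describes how the walk starts when it is conditioned to reach a remote point, see \cite{Woe00}. For a finitely supported walk with drift on $\Z^d$ it was found in 1966 by Ney and Spitzer \cite{NS66}. It is a sphere, and each of its points is a harmonic exponential.

In the same year Margulis \cite{Mar66} proved that on a nilpotent group, too, the minimal harmonic functions are the harmonic exponentials. This identifies the minimal part of the boundary. It does not tell which sequences converge, or what the remaining boundary points are. To our knowledge these questions have stayed open for irreducible walks with drift on every nilpotent group that is not virtually abelian. We answer them for the basic example, the discrete Heisenberg group $\HH$, and for all groups containing it with finite index.

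An element of $\HH$ is a pair $(x,z)$, the increment and the signed area of a planar lattice path. Our main result, Theorem \ref{thm:main}, gives an asymptotic equivalent of the Green function $G(x,z)$. One formula holds as $|x|\to\infty$, uniformly in $z$. The other holds for fixed $x$ and $z\to\pm\infty$, and reads
\begin{equation}\label{eq:intro}
G(x,z)\sim \frac{|K|^{1/4}}{4\pi^{3/2}|z|^{3/4}}
\exp\Big(-2\sqrt{|K||z|}\pm\int_0^T\Gamma(t)\,\dif t\Big)
\int_0^T e^{-\theta(t)\cdot x}\,\dif t .
\end{equation}
Here $K$ is the planar convex set on which the Laplace transform of a step is at most one, $|K|$ is its area, and $(\theta(t))_{0\le t\le T}$ parametrizes its boundary. As a consequence, the Martin boundary is homeomorphic to $\Z^2$ together with its circle of directions, and only the points of the circle are minimal. See Theorem \ref{thm:martin} for the precise statement.

The function $\Gamma$ in \eqref{eq:intro} is an area anomaly. Lopusanschi and Orenshtein \cite{LO18} cut a path at its regeneration times and use Chen's rule to write its area as the area of a random walk plus the sum of the areas of the regeneration intervals. The sum grows linearly and survives in the diffusive limit, see also \cite{Ore21}. We carry this idea to a large deviation regime. A path which reaches $(0,z)$ typically follows a convex loop of length of order $\sqrt{|z|}$, along which the exponential tilt of its steps turns slowly. The areas of the regeneration intervals then add up to order $\sqrt{|z|}$ only. However, a unit of area has a cost of order $1/\sqrt{|z|}$ in the exponent, so this sum changes the Green function by a constant factor. The same decomposition reduces walks on periodic graphs to walks on $\HH$, see Theorem \ref{thm:periodic}.

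The closest earlier result is due to Hueber and M\"uller \cite{HM89}. They used the explicit heat kernel of the real Heisenberg group to show that the Martin boundary of its sub-Laplacian with constant killing is a closed disc. General random walks have neither such a formula nor rotational symmetry. For walks on $\Z^d$ with an internal state, the Ney--Spitzer theorem was extended in \cite{Bab88,Dus20}. That extension is used in \cite{DGGP20} to treat relatively hyperbolic groups whose parabolic subgroups are virtually abelian. Benoist \cite{Ben21} classified the extremal harmonic functions on $\HH$ without assuming irreducibility.

Central and local limit theorems on nilpotent groups are known in great generality \cite{Ale02,DH21,BB25a,BB25b}. They do not reach the paths behind \eqref{eq:intro}, which are exponentially unlikely under every tilt by a character. The large deviation principles of \cite{BC99,Tan11} do reach them, but on the logarithmic scale, which does not determine ratios of Green functions.

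Our proof does not use a local limit theorem. We write down an almost harmonic function by the classical WKB recipe \cite{MF81}, with the area anomaly as a source term in the transport equation, and compare it with $G$ by a maximum principle. Correcting an almost harmonic function is a familiar device for walks in cones \cite{DW15}. The main difficulty here is the axis $x=0$, where a whole circle of optimal paths meet and the WKB formula is singular.

\subsection{Structure of the paper}
Section \ref{sec:basics} introduces the group, the class of walks and the optimal paths. Theorem \ref{thm:main} is stated in Section \ref{sec:results}, and Section \ref{sec:examples} illustrates it on two examples which differ only in their area anomaly. In Section \ref{sec:applications} we deduce the Martin boundary for $\HH$ and for periodic graphs. We also give there a partial result and an open problem for other nilpotent groups. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

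\section{Basic notions for walks on the Heisenberg group}\label{sec:basics}

For $x,y\in\R^2$ put $x^\perp=(-x_2,x_1)$ and $x\wedge y=x^\perp\cdot y$. The letters $c,C$ denote positive constants which may change from line to line. We write $f\asymp f'$ if $cf'\le f\le Cf'$, and $f\sim f'$ if $f/f'\to1$.

\begin{defn}[The Heisenberg group]
The group $\HH_\R$ is $\R^2\times\R$ with the product
\[
(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12\,x\wedge x'\big)
\]
and identity $e=(0,0)$. The discrete Heisenberg group is
$\HH=\{(x,z):x\in\Z^2,\ z-\frac12x_1x_2\in\Z\}$.
\end{defn}

The \emph{lift} of a planar path $\gamma:[0,1]\to\R^2$ starting at $0$ is $(\gamma(1),\frac12\int\gamma\wedge\dif\gamma)$. Chen's rule says that the lift of a concatenation is the product of the lifts. We write $g=(x(g),z(g))$, or just $g=(x,z)$, and set
\[
|g|=|x|+|z|^{1/2},\qquad \br g=1+|g|,\qquad \br x=1+|x| .
\]
Note that $|gg'|\le2(|g|+|g'|)$. We call the center $\{x=0\}$ the \emph{axis}.

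Let $\mu$ be a non-negative measure on $\HH$, not necessarily of mass one. Define
\[
\Phi(\theta)=\sum_s\mu(s)e^{\theta\cdot x(s)},\qquad K=\{\theta\in\R^2:\Phi(\theta)\le1\}.
\]
Suppose that the support of $\mu$ generates $\HH$ as a semigroup and that $\inf\Phi<1$. Then $K$ is non-empty, convex and compact. Its support function is denoted by $\|x\|=\max_{\theta\in K}\theta\cdot x$, although it need not be symmetric or positive. For $g\in\HH_\R$ let $\dd(g)$ be the infimum of the length $\int\|\dot\gamma\|$ over piecewise analytic paths with lift $g$. Chen's rule, and the choice of a segment followed by a square, give
\begin{equation}\label{eq:triangle}
\dd(gg')\le\dd(g)+\dd(g'),\qquad \|x\|\le\dd(x,z)\le\|x\|+C|z|^{1/2}.
\end{equation}

\begin{defn}\label{def:admissible}
We call $\mu$ \emph{admissible} if its support generates $\HH$ as a semigroup, $\inf\Phi<1$, and
\begin{equation}\label{eq:moment}
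\sum_s\mu(s)\,e^{\dd(s)+\varepsilon|s|}<\infty\qquad\text{for some }\varepsilon>0 .
\end{equation}
\end{defn}

For instance, let $p$ be a finitely supported probability measure whose support generates $\HH$ as a semigroup. Then $p$ is admissible as soon as its drift $\sum_sp(s)x(s)$ is not zero. With or without drift, $p/\lambda$ is admissible for all $\lambda>\min_\theta\sum_sp(s)e^{\theta\cdot x(s)}$.

Let $\mu$ be admissible. Its Green function and Martin kernel are
\[
G(g)=\sum_{k\ge0}\mu^{*k}(g)\in(0,\infty),\qquad M(y,g)=\frac{G(y^{-1}g)}{G(g)}.
\]
The \emph{Martin boundary} is the set of pointwise limits of $M(\cdot,g_k)$ along sequences with $|g_k|\to\infty$, with the topology of pointwise convergence. A function $h$ is \emph{harmonic} if $h(y)=\sum_s\mu(s)h(ys)$ for all $y$. A positive harmonic function is \emph{minimal} if every positive harmonic function below it is proportional to it. We shall use the Liouville property of nilpotent groups \cite{DM61,FHTV19}: for any probability measure whose support generates the group, bounded harmonic functions are constant.

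By \eqref{eq:triangle} and \eqref{eq:moment}, $\Phi$ is analytic near $K$. Its Hessian is positive definite, and its gradient does not vanish on $\partial K=\{\Phi=1\}$. We parametrize $\partial K$ counterclockwise by a solution of
\[
\theta'(t)=v(t)^\perp,\qquad v(t):=\nabla\Phi(\theta(t)),
\]
and denote its period by $T$. Then $\|v(t)\|=\theta(t)\cdot v(t)$, and
$\kappa(t):=v(t)\wedge v'(t)=v^\perp\cdot(\nabla^2\Phi)\,v^\perp$ is positive.

Given $a\in\R/T\Z$, $\beta\in\R$ and $n>0$, consider the arc
\begin{equation}\label{eq:arc}
\gamma(u)=\int_0^uv(a+\beta u')\,\dif u',\qquad 0\le u\le n,
\end{equation}
and let $g=(x,z)$ be its lift. Throughout the paper
\[
\phi=\beta n,\qquad b=a+\phi,\qquad r=n(T^2-\phi^2),\qquad \Sigma=(\R/T\Z)\times[-T,T].
\]
The optimality of these arcs is Busemann's solution of the isoperimetric problem in a normed plane \cite{Bus47,Ber94}. We prove it along with the quantitative facts that we need.

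\begin{prop}\label{prop:arcs}
The map $(a,\beta,n)\mapsto g$ is a diffeomorphism from $\{|\phi|<T\}$ onto $\{x\ne0\}$. Moreover:
\begin{enumerate}
\item[(a)] The absolute value of its Jacobian is
\begin{equation}\label{eq:J}
J(g)=\beta^{-2}\Big[(v(a)\wedge x)(x\wedge v(b))-2z\,v(a)\wedge v(b)\Big],
\end{equation}
to be read as $\kappa(a)^2n^4/12$ when $\beta=0$.
\item[(b)] We have $n\asymp|g|$, $x=r\,\xi(a,\phi)$ and $J=n^3r\,j(a,\phi)$, where $\xi$ and $j$ are smooth and nowhere zero on $\Sigma$. In particular $r\asymp|x|$.
\item[(c)] The function $\dd$ is continuous and $\dd(0,z)=2\sqrt{|K||z|}$. Off the axis, $\dd$ is the length of the arc \eqref{eq:arc}, and
\begin{equation}\label{eq:grad}
\dd=\theta(a)\cdot x+2\beta z,\qquad \partial_z\dd=\beta,\qquad
\nabla_x\dd=\theta(a)+\tfrac12\beta x^\perp=\theta(b)-\tfrac12\beta x^\perp .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
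The closed curve $q(t)=-\theta(t)^\perp$ is strictly convex and counterclockwise. It encloses the area $|K|$ and satisfies $q'=v$. For $\beta\ne0$ we have $x=w/\beta$ and $z=Z/\beta^2$, where
\[
w=q(b)-q(a),\qquad Z=\frac12\int_a^b(q(t)-q(a))\wedge v(t)\,\dif t .
\]
As functions of $(a,b)$ these satisfy
\begin{equation}\label{eq:dZ}
\dif w=v(b)\,\dif b-v(a)\,\dif a,\qquad
\dif Z=\tfrac12\,w\wedge v(b)\,\dif b-\tfrac12\,v(a)\wedge w\,\dif a .
\end{equation}
Expanding the determinant, the Jacobian with respect to $(a,b,\beta)$ is $\pm\Delta/\beta^5$, where
\[
\Delta=(v(a)\wedge w)(w\wedge v(b))-2Z\,v(a)\wedge v(b).
\]
With respect to $(a,\beta,n)$ it is therefore $\pm\Delta/\beta^4$.

The function $\Delta$ is analytic and symmetric in $(a,b)$. Let $0<\phi<T$. By strict convexity $v(a)\wedge w$ and $w\wedge v(b)$ are positive, and $Z>0$ is the area between $q([a,b])$ and its chord. If $v(a)\wedge v(b)\le0$, then clearly $\Delta>0$. Otherwise the tangent turns by less than $\pi$. The arc then lies in the triangle formed by the chord and the two end tangents, whose area
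\[
\frac{(v(a)\wedge w)(w\wedge v(b))}{2\,v(a)\wedge v(b)}
\]
is larger than $Z$. Thus $\Delta>0$ for $0<|\phi|<T$.

As $\phi\to0$, both $v(a)\wedge w$ and $w\wedge v(b)$ are equivalent to $\kappa(a)\phi^2/2$, while $Z\sim\kappa(a)\phi^3/12$ and $v(a)\wedge v(b)\sim\kappa(a)\phi$. As $\phi\to\pm T$ we have $w\sim\mp(T-|\phi|)v(a)$, $Z\to\pm|K|$ and $v(a)\wedge v(b)\sim\mp\kappa(a)(T-|\phi|)$. Hence
\begin{equation}\label{eq:Delta}
\Delta\sim\frac{\kappa(a)^2\phi^4}{12}\quad(\phi\to0),\qquad
\Delta\sim2|K|\kappa(a)(T-|\phi|)\quad(|\phi|\to T).
\end{equation}
This proves (a) and the claim about $j$. The quantities $x/n=w/\phi$ and $z/n^2=Z/\phi^2$ are analytic on $\Sigma$. The first vanishes only at $\phi=\pm T$, to first order, and the second does not vanish there. This proves (b).

By (b) our map is a proper local diffeomorphism into the connected set $\{x\neq0\}$, so it is a covering. A point $(x,0)$ has exactly one preimage, since $z=0$ forces $\beta=0$ and $x=nv(a)$. So the map is a diffeomorphism.

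Along the arc we have $\theta(a+\beta u)=\theta(a)+\beta\gamma(u)^\perp$. In particular $\theta(b)=\theta(a)+\beta x^\perp$, and the length of the arc is $\tilde\dd=\theta(a)\cdot x+2\beta z$. From \eqref{eq:dZ},
\[
\beta\big(\dif z-\tfrac12\,x\wedge\dif x\big)=-(v(a)\wedge x)\,\dif a-2z\,\dif\beta .
\]
Since $\theta'(a)\cdot x=v(a)\wedge x$, it follows that
$\dif\tilde\dd=(\theta(a)+\frac12\beta x^\perp)\cdot\dif x+\beta\,\dif z$. So \eqref{eq:grad} holds for $\tilde\dd$. As $\beta^2z\to\pm|K|$ when $\phi\to\pm T$, the function $\tilde\dd$ extends continuously to the axis by $2\sqrt{|K||z|}$. This value is the length of an arc with $|\phi|=T$, so $\dd\le\tilde\dd$ everywhere.

Conversely, a non-constant analytic piece of a path $\gamma$ passes through $0$ finitely many times. At all other times the derivative of $\tilde\dd$ along the running lift of $\gamma$ is $\theta(b)\cdot\dot\gamma\le\|\dot\gamma\|$. Hence $\tilde\dd\le\dd$.
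\end{proof}

\section{Main result}\label{sec:results}

From now on $a,b,\beta,n,\phi,r$ are regarded as functions of $g$, defined off the axis.

\begin{defn}
The \emph{tilted step law} is the probability measure $\mu_t(s)=\mu(s)e^{\theta(t)\cdot x(s)}$. Its mean increment is $v(t)$. Its \emph{area anomaly} is the mean area of a step,
\[
\Gamma(t)=\sum_s\mu_t(s)\,z(s).
\]
\end{defn}

We also set
\begin{equation}\label{eq:IU}
I(x)=\int_0^Te^{-\theta(t)\cdot x}\,\dif t,\qquad
U(z)=\frac{|K|^{1/4}}{4\pi^{3/2}|z|^{3/4}}
\exp\Big(-2\sqrt{|K||z|}+\operatorname{sgn}(z)\int_0^T\Gamma(t)\,\dif t\Big).
\end{equation}

\begin{thm}\label{thm:main}
Let $\mu$ be an admissible measure, and let $g=(x,z)$ range over $\HH$.
\begin{enumerate}
\item[(i)] We have $G(g)\asymp\br g^{-3/2}\br x^{-1/2}e^{-\dd(g)}$.
\item[(ii)] As $|x|\to\infty$, uniformly in $z$,
\begin{equation}\label{eq:W}
G(g)\sim W(g):=\frac{1}{2\pi\sqrt{J(g)}}\exp\Big(-\dd(g)+\int_a^{a+\phi}\Gamma(t)\,\dif t\Big).
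\end{equation}
In the same limit, for fixed $s,s'\in\HH$,
\begin{equation}\label{eq:ratio}
G(s^{-1}gs'^{-1})\sim e^{\theta(a)\cdot x(s)+\theta(b)\cdot x(s')}\,G(g).
\end{equation}
\item[(iii)] For fixed $x\in\Z^2$ and $|z|\to\infty$, we have $G(g)\sim U(z)I(x)$.
\end{enumerate}
\end{thm}

Every sequence tending to infinity has a subsequence covered by (ii) or by (iii).

\begin{rem}
When $\mu$ describes a regeneration interval, as in Section \ref{sec:periodic}, $\Gamma(t)$ is the expected signed area of that interval under the tilt $\theta(t)$. It differs from the anomaly of \cite{LO18} in two conventions: time is counted in regeneration intervals, and the path is not centered before it is lifted. The integral $\int_0^T\Gamma$ is a real counterpart of the phase corrections in the WKB theory of lattice electrons in a weak magnetic field \cite{Wil84}.
\end{rem}

\section{Simple applications}\label{sec:examples}

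\subsection{Lattice loops with a large area}
Let $(X_k)$ be the simple random walk on $\Z^2$, let $A_k$ be its signed area, and fix $\lambda>1$. The measure $\mu$ giving mass $1/(4\lambda)$ to each of $(\pm e_1,0)$ and $(\pm e_2,0)$ is admissible, and $\Gamma=0$. Let $\mathcal A(\lambda)$ be the area of $K=\{\cosh\theta_1+\cosh\theta_2\le2\lambda\}$. The coarea formula gives $I(0)=T=\lambda\mathcal A'(\lambda)$. Therefore, for integers $z$ with $|z|\to\infty$,
\begin{equation}\label{eq:srw}
\sum_{k\ge0}\lambda^{-k}\,\pr(X_k=0,\ A_k=z)\sim
\frac{\lambda\mathcal A'(\lambda)\mathcal A(\lambda)^{1/4}}{4\pi^{3/2}}\;
|z|^{-3/4}\,e^{-2\sqrt{\mathcal A(\lambda)|z|}} .
\end{equation}

\subsection{Inserting small loops}
The following is a variant of an example in \cite{LO18}. After each of its steps, let the simple random walk run once counterclockwise around a unit square. A step and the square after it form a regeneration interval, with lift $(\pm e_i,1)$. Let $\mu$ give mass $1/(4\lambda)$ to each of these four elements.

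A step followed by its reversal has lift $(0,2)$, and a clockwise square of side five has lift $(0,-5)$. It follows that the support of $\mu$ generates $\HH$ as a semigroup. The set $K$ and the function $\dd$ are the same as in the previous example, but now $\Gamma=1$. Thus $G(0,z)$ is equivalent to the right hand side of \eqref{eq:srw} multiplied by $e^{\pm T}$, and
\[
\lim_{z\to+\infty}\frac{G(0,z)}{G(0,-z)}=e^{2\lambda\mathcal A'(\lambda)} .
\]

\section{Applications}\label{sec:applications}

\subsection{The Martin boundary of the Heisenberg group}
For $t\in\R/T\Z$ and $x\in\Z^2$ define functions of $y\in\HH$ by
\[
\chi_t(y)=e^{\theta(t)\cdot x(y)},\qquad h_x(y)=\frac{I(x-x(y))}{I(x)} .
\]

\begin{thm}\label{thm:martin}
Let $\mu$ be admissible, for example an irreducible finitely supported probability measure with non-zero drift. The Martin boundary consists of the functions $\chi_t$ and $h_x$, which are all distinct. The former are minimal and the latter are not. A sequence $g_k$ with $|g_k|\to\infty$ converges
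\begin{itemize}
\item to $\chi_t$ if and only if $|x(g_k)|\to\infty$ and $a(g_k)\to t$;
\item to $h_x$ if and only if $x(g_k)=x$ for all large $k$.
\end{itemize}
The boundary is homeomorphic to the compactification of $\Z^2$ by its circle of directions.
\end{thm}

\begin{proof}
The two conditions are sufficient by \eqref{eq:ratio} and by part (iii) of Theorem \ref{thm:main}, since $U(z+O(1))\sim U(z)$.

By the Stone--Weierstrass theorem, a finite measure $\nu$ on $\R/T\Z$ is determined by the function $\int\chi_t\,\nu(\dif t)$. The function $\chi_t$ corresponds to $\delta_t$, and $h_x$ corresponds to $\nu_x(\dif t)=e^{-\theta(t)\cdot x}\dif t/I(x)$. So all these functions are distinct. Every sequence tending to infinity has a subsequence of one of the two types. Hence the conditions are also necessary, and there are no other boundary points. The point $\chi_t$ is reached by letting $x\to\infty$ in the direction of $v(t)$ with $z$ bounded.

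The Liouville property for $\mu_t$ says that $\chi_t$ is minimal. Splitting $\nu_x$ over two arcs writes $h_x$ as a sum of two non-proportional positive harmonic functions. Finally, if $|x|\to\infty$ and $-x/|x|\to v(t)/|v(t)|$, then $\nu_x\to\delta_t$ by strict convexity of $K$. We thus have a continuous bijection from the compactified lattice onto the boundary, and it is a homeomorphism by compactness.
\end{proof}

\begin{rem}
For an irreducible finitely supported probability measure with zero drift, positive harmonic functions are constant \cite{Mar66}, so the boundary is a point. The Martin boundary is therefore now known for every irreducible finitely supported random walk on $\HH$.
\end{rem}

\subsection{Periodic graphs and finite extensions}\label{sec:periodic}
Let $F$ be a finite set. Consider an irreducible kernel on $\HH\times F$ which gives the weight $p_{ij}(s)\ge0$ to a step from $(g,i)$ to $(gs,j)$, where each $p_{ij}$ has finite support. This includes irreducible finitely supported walks on groups containing $\HH$ with finite index. It also includes planar lattice walks driven by a finite Markov chain and recorded together with their area, whenever the resulting chain is irreducible.

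Let $G_{ij}(g)$ be the total weight of the paths from $(e,i)$ to $(g,j)$. Let $\rho(\theta)$ be the Perron eigenvalue of the matrix $Q_\theta(i,j)=\sum_sp_{ij}(s)e^{\theta\cdot x(s)}$. We assume that $\inf\rho<1$, which holds for a Markov kernel with non-zero speed.

Fix $o\in F$ and take the visits to $\HH\times\{o\}$ as regeneration times. Let $\mu(s)$ be the total weight of the paths of positive length from $(e,o)$ to $(s,o)$ with no regeneration in between.

\begin{thm}\label{thm:periodic}
The measure $\mu$ is admissible and $K=\{\rho\le1\}$. Let $R_i(t)$ and $L_j(t)$ be the right and left Perron eigenvectors of $Q_{\theta(t)}$, normalized by $R_o=L_o=1$. Then
\begin{align*}
G_{ij}(g)&\sim R_i(a)L_j(b)\,W(g)&&\text{as $|x|\to\infty$, uniformly in $z$},\\
G_{ij}(g)&\sim U(z)\int_0^TR_i(t)L_j(t)e^{-\theta(t)\cdot x}\,\dif t&&\text{for fixed $x$ and $|z|\to\infty$}.
\end{align*}
Up to normalization, the Martin boundary consists of the minimal functions $(y,i)\mapsto R_i(t)\chi_t(y)$ and the non-minimal functions
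\[
(y,i)\longmapsto\int_0^TR_i(t)\chi_t(y)\,L_j(t)e^{-\theta(t)\cdot x}\,\dif t,\qquad (x,j)\in\Z^2\times F .
\]
\end{thm}

\begin{proof}
By irreducibility, the support of $\mu$ generates $\HH$ as a semigroup. Conjugating $Q_\theta/\rho(\theta)$ by its right Perron eigenvector gives an irreducible Markov chain on $F$. If $\tau$ is its return time to $o$, then $\Phi(\theta)=\E[\rho(\theta)^\tau]$. Hence $K=\{\rho\le1\}$, $\rho=1$ on $\partial K$, and $\inf\Phi<1$.

We now check \eqref{eq:moment}. The restriction of $Q_\theta$ to $F\setminus\{o\}$ has spectral radius smaller than $\rho(\theta)$. So its $m$-th power has entries at most $Ce^{-cm}$, uniformly in $\theta\in K$. Consider the paths of $m$ steps which start at a given state and avoid $\HH\times\{o\}$. Optimizing over $\theta$, those with planar increment $x$ have total weight at most $Ce^{-cm-\|x\|}$. There are at most $Cm^2$ possible increments. We may therefore fix $m$ so large that
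\[
\sum_{\text{such paths}}\text{weight}\times e^{\|x\|}\le\frac12 .
\]

Take a path of $\ell$ steps with no regeneration in its interior. Cut it into pieces of $m$ steps as above and at most $m+1$ single steps. Let $(x_k,z_k)$ be the increments of the pieces. By Chen's rule the total increment is the lift of a polygon times the sum of the areas of the pieces:
\[
s=\Big(\prod_k(x_k,0)\Big)\Big(0,\sum_kz_k\Big),\qquad \Big|\sum_kz_k\Big|\le C\ell .
\]
Thus $\dd(s)\le\sum_k\|x_k\|+C\sqrt\ell$ by \eqref{eq:triangle}, and $|s|\le C\ell$. Summing over all these paths from a given state, we get for small $\varepsilon$
\begin{equation}\label{eq:taboo}
\sum\text{weight}\times e^{\dd(s)+\varepsilon|s|}\le C\sum_{\ell\ge0}2^{-\ell/m}e^{C\sqrt\ell+C\varepsilon\ell}<\infty .
\end{equation}
So $\mu$ is admissible, and its Green function is $G=G_{oo}$.

Cutting a general path at its first and last regeneration gives
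\[
G_{ij}(g)=\sum_{s,s'}\sigma_i(s)\,G(s^{-1}gs'^{-1})\,\sigma'_j(s')+G^\circ_{ij}(g).
\]
Here $\sigma_i$ and $\sigma_j'$ are the weights of the initial and final pieces, with $\sigma_o=\sigma_o'=\delta_e$, and $G^\circ_{ij}$ is the weight of the paths with no regeneration. All three satisfy \eqref{eq:moment} by \eqref{eq:taboo}. Part (i) of Theorem \ref{thm:main} and \eqref{eq:triangle} give $G^\circ_{ij}(g)=o(G(g))$ and
\[
G(s^{-1}gs'^{-1})\le C\br s^2\br{s'}^2e^{\dd(s)+\dd(s')}G(g).
\]
We may thus apply parts (ii) and (iii) under the sum. This gives both asymptotics, because
\[
\sum_s\sigma_i(s)\chi_t(s)=R_i(t),\qquad \sum_s\sigma'_j(s)\chi_t(s)=L_j(t).
\]
These two identities express that the tilted chain on $F$ hits $o$ almost surely, and that it visits $j$ on average $R_j(t)L_j(t)$ times per excursion from $o$.

The list of boundary points follows by taking ratios. A bounded harmonic function of the tilted chain on $\HH\times F$ is determined by its restriction to $\HH\times\{o\}$, which is $\mu_t$-harmonic and hence constant. So $R_i(t)\chi_t(y)$ is minimal. The other functions are not minimal, for the same reason as in Theorem \ref{thm:martin}.
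\end{proof}

\subsection{Other nilpotent groups}
We do not determine the boundary of a general nilpotent group. However, two features of Theorem \ref{thm:martin} persist. Let $N$ be a finitely generated torsion-free nilpotent group. Let $\mu$ be a finitely supported measure whose support generates $N$ as a semigroup, and put $\Phi(\theta)=\sum_s\mu(s)e^{\theta(s)}$ for $\theta\in\mathrm{Hom}(N,\R)$. Boundary points are harmonic. By Margulis' theorem \cite{Mar66} they have the form $\int e^{\theta}\,\nu(\dif\theta)$, where $\nu$ is a probability measure on $\{\Phi=1\}$, and they are minimal exactly when $\nu$ is a point mass.

\begin{prop}
Assume that $N$ is not abelian and that $\inf\Phi<1$. Then the Martin boundary contains a non-minimal point. On the other hand, there is a subset of $N$, of density one in word balls, all of whose limit points in the boundary are minimal.
\end{prop}

\begin{proof}
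Let $g\neq e$ be a central element of $[N,N]$ and let $\zeta\in\mathrm{Hom}(N,\R)$. Cyclic rotation preserves the set of words of a given length with product $g$, as well as their weights. Since $\zeta(g)=0$, the weighted mean of $\zeta$ at the first letter vanishes. That is, $\sum_s\mu(s)M(s,g)\zeta(s)=0$. This identity passes to every limit point of the powers of $g$. It cannot hold for all $\zeta$ when the limit is $e^\theta$, because $\nabla\Phi\ne0$ on $\{\Phi=1\}$.

For the second claim fix a generator $s$. By irreducibility $\log M(s,\cdot)$ is bounded. Word balls are F\o lner sets \cite{Pan83}, so the averages over balls of
\[
f_s(g)=\log\big(M(s,g)M(s^{-1},g)\big)=\log M(s,g)-\log M(s,sg)
\]
tend to zero. By the Cauchy--Schwarz inequality, the limit of $f_s$ at a boundary point is non-negative, and is zero only if $\theta(s)$ is $\nu$-almost surely constant. In particular $\liminf_{g\to\infty}f_s(g)\ge0$, so the averages of $|f_s|$ also tend to zero. Hence there is a set of density one along which $f_s\to0$ for every generator $s$. At its limit points $\nu$ is a point mass.
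\end{proof}

In the higher Heisenberg groups the equation $\theta'=\nabla\Phi(\theta)^\perp$ becomes a Hamiltonian flow on a convex hypersurface, and its orbits need not be closed.

\begin{prob}
Describe the non-minimal part of the Martin boundary for walks with drift on the discrete Heisenberg groups of dimension five and higher.
\end{prob}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Replacing $\mu(s)$ by $\mu(s)e^{\theta_*\cdot x(s)}$ multiplies $G$, $W$ and $I$ by $e^{\theta_*\cdot x}$, and changes neither the laws $\mu_t$ nor the sum in \eqref{eq:moment}. We may therefore assume that $\mu(\HH)<1$. Then $0$ is an interior point of $K$, and $\dd(g)\asymp|g|$ by continuity and homogeneity. Set
\[
Pf(g)=(f*\mu)(g)=\sum_s\mu(s)f(gs^{-1}),
\]
so that $G=\delta_e+PG$. We shall use two comparison principles.

\begin{enumerate}
\item[(P1)] \emph{If $f$ is bounded, and at each point either $f\le Pf$ or $f\le0$, then $f\le0$.}

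Indeed, $\sup f^+\le\mu(\HH)\sup f^+$.

\item[(P2)] \emph{If $0\le f\le Pf$ and $f(g)\le\epsilon(x)I(x)$, where $\epsilon$ is bounded and tends to $0$ at infinity, then $f=0$.}

Indeed,
\[
f(g)\le P^kf(g)\le\int_0^Te^{-\theta(t)\cdot x}\sum_s\mu_t^{*k}(s)\,\epsilon(x-x(s))\,\dif t .
\]
This tends to $0$ as $k\to\infty$ by the law of large numbers, because $v(t)\ne0$.
\end{enumerate}
Note also that $PI=I$. For $x\ne0$ write $-x=m_xv(t_x)$ with $m_x>0$. The function $t\mapsto\theta(t)\cdot v(t_x)$ has a unique maximum, at $t_x$, with second derivative $-\kappa(t_x)$. So Laplace's method gives
\begin{equation}\label{eq:I0}
I(x)\sim I_0(x):=\sqrt{\frac{2\pi}{\kappa(t_x)m_x}}\;e^{\|-x\|}\qquad(|x|\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are four steps:
\begin{itemize}
\item The function $W$ is almost invariant under $P$. This is where the area anomaly enters.
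\item Comparison of $G$ and $W$ up to constants, which gives (i).
\item Convergence of the Martin kernel and identification of the constant, which gives (ii).
\item Passage to bounded $x$, which gives (iii).
\end{itemize}

\textbf{Step 1:}
Off the axis put
\[
V=W,\qquad \psi=\frac{3\phi^2-T^2}{\sqrt r}.
\]
On the axis put $V(g)=\br g^{-3/2}e^{-\dd(g)}$ and $\psi=1$. By Proposition \ref{prop:arcs}(b) and \eqref{eq:triangle}, for $g,s\in\HH$,
\begin{gather}
V(g)\asymp\br g^{-3/2}\br x^{-1/2}e^{-\dd(g)},\label{eq:Vsize}\\
V(gs^{-1})+V(s^{-1}g)\le C\br s^2e^{\dd(s)}V(g).\label{eq:Vratio}
\end{gather}
The function $\psi$ will serve as a barrier. On $\HH$ it satisfies
\begin{equation}\label{eq:psi}
|\psi|\le C\br x^{-1/2},\qquad \psi\ge-C\br g^{-1/2},\qquad
\psi\ge c_R\ \text{ on $\{|x|\le R\}$ outside a finite set},
\end{equation}
for every $R$ and some $c_R\in(0,1]$. The second bound holds because $r\asymp|g|$ where $\psi<0$. The third holds because $|\phi|\to T$ when $|g|\to\infty$ with $0<|x|\le R$.

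Let $D=(D_1,D_2)=\nabla_x+\frac12x^\perp\partial_z$. These vector fields are left-invariant and divergence-free, and $[D_1,D_2]=\partial_z$. By \eqref{eq:grad} we have $D\dd=\theta(b)$. Write $W=e^{\alpha-\dd}$, so that
\[
\alpha=-\log(2\pi)-\frac12\log J+\int_a^{a+\phi}\Gamma(t)\,\dif t .
\]
We claim that every product $D^k$ of $k\ge1$ of the fields $D_1,D_2$ satisfies, off the axis,
\begin{equation}\label{eq:symbols}
|D^k\dd|\le C_k|x|^{1-k},\qquad |D^k\alpha|+|D^ka|+|D^k\phi|\le C_k|x|^{-k},\qquad |D^k\psi|\le C_k|x|^{-k-1/2}.
\end{equation}
To see this, use the coordinates $(a,\phi,n)$. Evaluate the three forms
\[
\frac{\dif x_1}{r},\quad\frac{\dif x_2}{r},\quad\frac{\dif z-\frac12x\wedge\dif x}{n^2}
\qquad\text{on the three fields}\qquad
\partial_a,\quad(T^2-\phi^2)\partial_\phi,\quad n\partial_n .
\]
By Proposition \ref{prop:arcs}(b), the resulting matrix is a smooth function on $\Sigma$ with determinant $\pm j$. So its inverse is smooth on $\Sigma$. The three forms take the values $(1,0,0)$ on $rD_1$ and $(0,1,0)$ on $rD_2$. Hence $rD_i$ is a combination of the three fields with coefficients which are smooth on $\Sigma$.

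It follows that $D_i$ maps $r^pf$, with $f$ smooth on $\Sigma$, to $r^{p-1}$ times another such function. It also maps each of $a$, $\log n$ and $\log r$ to $r^{-1}$ times such a function. Since $D\dd=\theta(a+\phi)$ and $J=n^3rj$, this proves \eqref{eq:symbols}.

Let a dot denote the derivative in $n$ at fixed $(a,\beta)$. By \eqref{eq:arc} this is the vector field $v(b)\cdot D=\nabla\Phi(D\dd)\cdot D$. Computing its divergence in the two coordinate systems gives
\[
\frac{\dot J}{J}=\sum_{k,l}\partial_k\partial_l\Phi(\theta(b))\,D_kD_l\dd=\sum_s\mu_b(s)\,(x(s)\cdot D)^2\dd .
\]
Since $\dot b=\beta$, we obtain the transport equation
\begin{equation}\label{eq:transport}
v(b)\cdot D\alpha=\dot\alpha=\beta\,\Gamma(b)-\frac12\sum_s\mu_b(s)\,(x(s)\cdot D)^2\dd .
\end{equation}
Moreover $\dot r=T^2-3\phi^2$ and $\psi=-\dot r/\sqrt r$, so
\begin{equation}\label{eq:psidot}
v(b)\cdot D\psi=\dot\psi=r^{-3/2}\Big[6\phi^2(T^2-\phi^2)+\tfrac12(T^2-3\phi^2)^2\Big]\ge c|x|^{-3/2}.
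\end{equation}

Now let $|x|$ be large, and let $s=(y,\zeta)$ satisfy $|s|\le|x|^{1/10}$. We apply Taylor's formula along $u\mapsto g\,(-uy,-u\zeta)$, $0\le u\le1$, which is an integral curve of $-y\cdot D-\zeta\partial_z$. By \eqref{eq:symbols}, in which $\partial_z$ counts as two derivatives,
\begin{align}
\frac{W(gs^{-1})}{W(g)}&=e^{\theta(b)\cdot y}\Big(1+\big[\beta\zeta-\tfrac12(y\cdot D)^2\dd-y\cdot D\alpha\big]+O(\br s^6|x|^{-2})\Big),\label{eq:taylor}\\
\psi(gs^{-1})&=\psi(g)-y\cdot D\psi+O(\br s^4|x|^{-5/2}).\notag
\end{align}
The square bracket is $O(\br s^2|x|^{-1})$. Its first term comes from the area of the step, and has mean $\beta\Gamma(b)$ under $\mu_b$. By \eqref{eq:transport}, the whole bracket has mean zero under $\mu_b$.

The steps with $|s|>|x|^{1/10}$ contribute $O(\exp(-c|x|^{1/10}))$ to $PV/V$, to $P(V\psi)/V$ and to the moments of $\mu_b$. This follows from \eqref{eq:moment}, \eqref{eq:Vratio} and the bound $\mu_b(s)\le\mu(s)e^{\dd(s)}$. Summing over $s$, we conclude that
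\begin{equation}\label{eq:almost}
|PV-V|\le C\br x^{-2}V
\end{equation}
and that $P(V\psi)=V\big(\psi-\dot\psi+O(|x|^{-5/2})\big)$ for large $|x|$. The bound \eqref{eq:almost} holds on all of $\HH$, because $PV\le CV$ by \eqref{eq:Vratio}.

Put $f_0=\br x^{-3/2}V$. In view of \eqref{eq:psidot}, there are $R_0$ and $c_1>0$ such that for every constant $\delta\in[-1,1]$,
\begin{equation}\label{eq:super}
P\big(V(\psi+\delta)\big)\le V(\psi+\delta)-2c_1f_0\qquad\text{on }\{|x|>R_0\}.
\end{equation}

\textbf{Step 2:}
We begin with a comparison statement.

\medskip
\noindent\emph{Claim. For $R\ge R_0$ and $\delta\in(0,1]$ there is a finite set $B=B(R,\delta)\subset\HH$ with the following property. Let $A,A'\ge0$ and suppose that
\[
0\le f\le A'V\ \text{ on }\HH,\qquad f\le AV\ \text{ on }B,\qquad f\le Pf+Af_0\ \text{ on }\{|x|>R\}.
\]
Then, with constants $C$ and $C_R$ which do not depend on $\delta$,}
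\begin{equation}\label{eq:claim}
f\le\Big[CA+C_RA'\big(\delta+\br x^{-1/2}\big)\Big]V .
\end{equation}

Set $S_\delta=V\max(\psi+\delta,\delta/2)$. By \eqref{eq:psi}, the function $S_\delta-V(\psi+\delta)$ has finite support. By \eqref{eq:moment} and \eqref{eq:Vratio}, its image under $P$ is at most $C_\delta e^{-c|g|}V$. So \eqref{eq:super} gives $PS_\delta\le S_\delta-c_1f_0$ on $\{|x|>R_0\}$ outside a finite set.

Let $B$ contain these exceptional sets for $\delta$ and for $1$, together with the exceptional set in \eqref{eq:psi}. Consider the bounded function
\[
\tilde f=f-\max(2,c_1^{-1})\,A\,S_1-c_R^{-1}A'S_\delta .
\]
It is non-positive on $B$, since $S_1\ge V/2$. It is non-positive on $\{|x|\le R\}\setminus B$, since $S_\delta\ge c_RV$ there. At all other points $\tilde f\le P\tilde f$. By (P1) we have $\tilde f\le0$, and \eqref{eq:claim} follows from \eqref{eq:psi}. This proves the Claim.

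\medskip
Next we show that
\begin{equation}\label{eq:upper}
f_0*G\le CV .
\end{equation}
The functions $f_m=\sum_{k=0}^mP^kf_0$ increase to $f_0*G$, which is bounded. They satisfy $f_m\le Pf_m+f_0$. The numbers $A_m=\sup f_m/V$ are finite because $PV\le CV$. Suppose that $A_m\to\infty$. The Claim with $R=R_0$ gives, for every $\delta\in(0,1]$,
\begin{equation}\label{eq:fm}
\frac{f_m}{A_mV}\le\frac{C_\delta}{A_m}+C\big(\delta+\br x^{-1/2}\big).
\end{equation}
Choose points $g_m$ at which the left hand side is at least $1/2$. They leave every finite set, and $x(g_m)$ is bounded by \eqref{eq:fm}. Along a subsequence we may thus write $g_m=g_*\omega_m$, where $g_*$ is fixed, $\omega_m$ is central and $|\omega_m|\to\infty$.

By \eqref{eq:Vratio}, the functions
\[
g\longmapsto\frac{f_m(g\omega_m)}{A_mV(\omega_m)}
\]
converge pointwise along a further subsequence to a function $f$ with $f(g_*)>0$. By \eqref{eq:moment}, \eqref{eq:Vratio} and dominated convergence, $f\le Pf$.

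Since $(x,z)(-x,0)=(0,z)$, we have $\dd(0,z)\le\dd(x,z)+\|-x\|$. Also $\dd(0,z+z')-\dd(0,z')\to0$ as $|z'|\to\infty$. Hence \eqref{eq:Vsize} and \eqref{eq:I0} give
\begin{equation}\label{eq:VI}
\limsup_{\omega\text{ central},\ |\omega|\to\infty}\frac{V(g\omega)}{V(\omega)}\le C\br x^{-1/2}e^{\|-x\|}\le CI(x).
\end{equation}
Letting $m\to\infty$ and then $\delta\to0$ in \eqref{eq:fm}, we find $f(g)\le C\br x^{-1/2}I(x)$. By (P2), $f=0$, a contradiction. This proves \eqref{eq:upper}. Since $f_0(e)>0$, it implies $G\le CV$.

For the lower bound consider $V(c_{R_0}-\psi)-CG$. By \eqref{eq:super}, it is at most its image under $P$ on $\{|x|>R_0\}$. By \eqref{eq:psi} and the positivity of $G$, it is non-positive on $\{|x|\le R_0\}$ when $C$ is large. So it is non-positive everywhere by (P1). As $|\psi|\le C\br x^{-1/2}$, we get $G\ge cV$ on $\{|x|\ge R_1\}$ for some $R_1$.

Finally, fix $s\in\HH$ with $|x(s)|\ge2R_1$, and $k$ with $\mu^{*k}(s)>0$. For $|x|<R_1$,
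\[
G(g)\ge\mu^{*k}(s)G(gs^{-1})\ge cV(gs^{-1})\ge cV(g).
\]
Thus $G\asymp V$, which is (i).

\medskip
\textbf{Step 3:}
Fix a sequence $g_k$ with $|x(g_k)|\to\infty$ and $a(g_k)\to a_0$. By compactness it suffices to prove (ii) along such sequences. Write $\theta_0$, $v_0$, $\kappa_0$ for the values of $\theta$, $v$, $\kappa$ at $a_0$.

Fix $y\in\HH$. By \eqref{eq:grad}, the derivative of $\dd$ along $u\mapsto(-ux(y),-uz(y))\,g$ is $-\theta(a)\cdot x(y)-\beta z(y)$. For $0\le u\le1$, the coordinate $x$ changes by $O(1)$ and $z$ changes by $O(|x|)$. So $a$ changes by $O(1/|x|)$, by \eqref{eq:symbols}. Since $|\beta|\le T/n$, it follows that
\[
\dd(g_k)-\dd(y^{-1}g_k)\longrightarrow\theta_0\cdot x(y).
\]
By (i), every limit point $h$ of $M(\cdot,g_k)$ thus satisfies $h(y)\le Ce^{\theta_0\cdot x(y)}$, with $C$ independent of $y$. It is harmonic by \eqref{eq:moment}, \eqref{eq:Vratio} and dominated convergence, and $h(e)=1$. The Liouville property for $\mu_{a_0}$ now gives
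\begin{equation}\label{eq:kernel}
M(y,g_k)\longrightarrow e^{\theta_0\cdot x(y)} .
\end{equation}

Put $E=V-PV$. As $V$ is bounded and $\mu(\HH)<1$, we have $V=\sum_{k\geq0}P^kE=E*G$. In other words,
\begin{equation}\label{eq:riesz}
\frac{V(g)}{G(g)}=\sum_yE(y)M(y,g).
\end{equation}
To pass to the limit we need to control the tail of this sum. Recall from \eqref{eq:almost} that $|E|\le C\br x^{-1/2}f_0$. Fix $R\ge R_0$ and $\delta\in(0,1]$. By \eqref{eq:upper} and (i), the terms with $|x(y)|>R$ have total absolute value at most $CR^{-1/2}$.

For a finite set $B'$, let $f'$ be the restriction of $f_0$ to $\{|x|\le R\}\setminus B'$, and let $f=f'*G$. Then $f\le CV$ by \eqref{eq:upper}, and $f=Pf$ on $\{|x|>R\}$. If $B'$ is large enough, then also $f\le\delta V$ on the finite set $B(R,\delta)$. Applying the Claim with $A=\delta$ we obtain
\[
\sum_{y\notin B'}|E(y)|M(y,g)\le CR^{-1/2}+C_R\big(\delta+\br{x(g)}^{-1/2}\big).
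\]
Along $g_k$, the upper limit of the right hand side can be made arbitrarily small by choosing first $R$ and then $\delta$. Hence \eqref{eq:kernel} and \eqref{eq:riesz} yield
\[
\frac{W(g_k)}{G(g_k)}\longrightarrow\Xi:=\sum_gE(g)e^{\theta_0\cdot x(g)},
\]
and this series converges absolutely by Fatou's lemma.

It remains to show that $\Xi=1$. We first prove that for every $f\in C_c(\R^2\setminus\{0\})$,
\begin{equation}\label{eq:flux}
\lim_{\ell\to\infty}\frac1\ell\sum_{g\in\HH}W(g)e^{\theta_0\cdot x}f(x/\ell)=\int_0^\infty f(uv_0)\,\dif u .
\end{equation}
By Proposition \ref{prop:arcs}(c),
\[
\dd-\theta_0\cdot x=n\int_0^1\Lambda(a+\phi u)\,\dif u,\qquad \Lambda(t):=(\theta(t)-\theta_0)\cdot v(t).
\]
The function $\Lambda$ is positive except at $a_0$, and $\Lambda(t)\sim\frac12\kappa_0(t-a_0)^2$ there. Put $\hat a=a-a_0\in[-T/2,T/2)$. Then $\dd-\theta_0\cdot x\ge cn(\hat a^2+\phi^2)$ everywhere, and
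\[
\dd-\theta_0\cdot x\sim\frac{\kappa_0n}{2}\Big(\hat a^2+\hat a\phi+\frac{\phi^2}{3}\Big)\qquad\text{as }(\hat a,\phi)\to0 .
\]

Where $f(x/\ell)\ne0$ we have $n\asymp|g|\ge c\ell$. So the region $\hat a^2+\phi^2>\ell^{-1/2}$ contributes $O(e^{-c\sqrt\ell})$, both to the sum in \eqref{eq:flux} and to the corresponding integral over $\HH_\R$. Within bounded Euclidean distance of the remaining region, the Euclidean gradient of $\log W+\theta_0\cdot x$ tends to zero uniformly, by \eqref{eq:grad} and \eqref{eq:symbols}. The cubes $g+[0,1)^3$, $g\in\HH$, tile $\R^3$. We may therefore replace the sum by the integral.

In the integral $\dif x\,\dif z=n^{-1}J\,\dif a\,\dif\phi\,\dif n$. In the remaining region $\sqrt J\sim\kappa_0n^2/\sqrt{12}$, $x=n(v_0+o(1))$ and $\int_a^{a+\phi}\Gamma=o(1)$. The quadratic form above has determinant $\frac13-\frac14=\frac1{12}$, so
\[
\frac{\kappa_0n}{2\pi\sqrt{12}}\int_{\R^2}\exp\Big(-\frac{\kappa_0n}{2}\Big(\hat a^2+\hat a\phi+\frac{\phi^2}{3}\Big)\Big)\dif\hat a\,\dif\phi=1 .
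\]
By Laplace's method, the expression in \eqref{eq:flux} equals $\ell^{-1}\int_0^\infty f(nv_0/\ell)\,\dif n+o(1)$. This proves \eqref{eq:flux}.

Now take $\eta\in C_c^\infty(\R^2)$ with $\eta=1$ near the origin. Summation by parts gives
\[
\Xi=\lim_{\ell\to\infty}\sum_gE(g)e^{\theta_0\cdot x}\eta\Big(\frac x\ell\Big)
=\lim_{\ell\to\infty}\sum_gV(g)e^{\theta_0\cdot x}
\Big[\eta\Big(\frac x\ell\Big)-\sum_s\mu_{a_0}(s)\,\eta\Big(\frac{x+x(s)}{\ell}\Big)\Big].
\]
Fix a compact annulus around the origin whose interior contains the support of $\nabla\eta$. When $x/\ell$ lies in it, the square bracket is $-\ell^{-1}v_0\cdot\nabla\eta(x/\ell)+O(\ell^{-2})$. Elsewhere the bracket is $O(e^{-c(\ell+|x|)})$. The latter terms are negligible, because $\dd-\theta_0\cdot x\ge\max(0,c|g|-C|x|)$ implies $\sum_zV(x,z)e^{\theta_0\cdot x}\le C\br x^2$. So \eqref{eq:flux} gives
\[
\Xi=-\int_0^\infty v_0\cdot\nabla\eta(uv_0)\,\dif u=\eta(0)=1 .
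\]
This proves \eqref{eq:W}. Together with \eqref{eq:taylor}, it gives \eqref{eq:ratio} for $s=e$. The general case follows by applying \eqref{eq:kernel} to $g_ks'^{-1}$, since $a(g_ks'^{-1})\to a_0$ by \eqref{eq:symbols}.

\medskip
\textbf{Step 4:}
We first compute the behavior of $W$ for fixed $x\ne0$ and $z\to\pm\infty$. In this limit $\phi\to\pm T$ and $|\beta|\sim\sqrt{|K|/|z|}$. By the proof of Proposition \ref{prop:arcs},
\[
x=\frac w\beta=-\frac{T-|\phi|}{|\beta|}\big(v(a)+o(1)\big).
\]
So $a\to t_x$ and $(T-|\phi|)/|\beta|\to m_x$. By \eqref{eq:Delta} we get $J\sim2|K|\kappa(t_x)m_x|\beta|^{-3}$. By \eqref{eq:grad} and bounded convergence,
\[
\dd(x,z)-\dd(0,z)=\int_0^1x\cdot\nabla_x\dd(ux,z)\,\dif u\longrightarrow\theta(t_x)\cdot x=-\|-x\| .
\]
Finally, $\int_a^{a+\phi}\Gamma\to\pm\int_0^T\Gamma$. Inserting these limits in \eqref{eq:W} and comparing with \eqref{eq:IU} and \eqref{eq:I0}, we find
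\begin{equation}\label{eq:match}
\frac{W(x,z)}{U(z)}\longrightarrow I_0(x).
\end{equation}

Let $\omega_k=(0,z_k)\in\HH$ with $|z_k|\to\infty$. We have $U(z_k)\asymp V(\omega_k)$, and $U(z+z_k)\sim U(z_k)$ for fixed $z$. By (i) and \eqref{eq:Vratio}, the functions $g\mapsto G(g\omega_k)/U(z_k)$ are bounded at each point. Let $f$ be a pointwise limit of a subsequence. Then $f=Pf$ by dominated convergence, and $f(g)\le CI(x)$ by \eqref{eq:VI}.

The equivalence \eqref{eq:W} is uniform in $z$. With \eqref{eq:match} and \eqref{eq:I0}, it shows that $f(x,z)/I(x)\to1$ as $|x|\to\infty$, uniformly in $z$. Since $PI=I$, the function $|f-I|$ satisfies the assumptions of (P2). Hence $f(g)=I(x)$ for every limit point $f$, which proves (iii).
\end{proof}

\begin{thebibliography}{DGGP20}

\bibitem[Ale02]{Ale02} G.~K. Alexopoulos. Random walks on discrete groups of polynomial volume growth. \emph{Ann. Probab.} 30, 2002.

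\bibitem[Bab88]{Bab88} M.~Babillot. Th\'eorie du renouvellement pour des cha\^{\i}nes semi-markoviennes transientes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 24, 1988.

\bibitem[BB25a]{BB25a} T.~B\'enard and E.~Breuillard. The central limit theorem on nilpotent Lie groups. \emph{Ann. Probab.} 53, 2025.

\bibitem[BB25b]{BB25b} T.~B\'enard and E.~Breuillard. Local limit theorems for random walks on nilpotent Lie groups. \emph{Probab. Theory Related Fields} 192, 2025.

\bibitem[BC99]{BC99} P.~Baldi and L.~Caramellino. Large and moderate deviations for random walks on nilpotent groups. \emph{J. Theoret. Probab.} 12, 1999.

\bibitem[Ben21]{Ben21} Y.~Benoist. Positive harmonic functions on the Heisenberg group II. \emph{J. \'Ec. polytech. Math.} 8, 2021.

\bibitem[Ber94]{Ber94} V.~N. Berestovskii. Geodesics of nonholonomic left-invariant intrinsic metrics on the Heisenberg group and isoperimetric curves on the Minkowski plane. \emph{Siberian Math. J.} 35, 1994.

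\bibitem[Bus47]{Bus47} H.~Busemann. The isoperimetric problem in the Minkowski plane. \emph{Amer. J. Math.} 69, 1947.

\bibitem[DGGP20]{DGGP20} M.~Dussaule, I.~Gekhtman, V.~Gerasimov and L.~Potyagailo. The Martin boundary of relatively hyperbolic groups with virtually abelian parabolic subgroups. \emph{Enseign. Math.} 66, 2020.

\bibitem[DH21]{DH21} P.~Diaconis and R.~Hough. Random walk on unipotent matrix groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54, 2021.

\bibitem[DM61]{DM61} E.~B. Dynkin and M.~B. Malyutov. Random walk on groups with a finite number of generators. \emph{Dokl. Akad. Nauk SSSR} 137, 1961.

\bibitem[Dus20]{Dus20} M.~Dussaule. The Martin boundary of a free product of abelian groups. \emph{J. Theoret. Probab.} 33, 2020.

\bibitem[DW15]{DW15} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43, 2015.

\bibitem[FHTV19]{FHTV19} J.~Frisch, Y.~Hartman, O.~Tamuz and P.~Vahidi Ferdowsi. Choquet--Deny groups and the infinite conjugacy class property. \emph{Ann. of Math.} 190, 2019.

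\bibitem[HM89]{HM89} H.~Hueber and D.~M\"uller. Asymptotics for some Green kernels on the Heisenberg group and the Martin boundary. \emph{Math. Ann.} 283, 1989.

\bibitem[LO18]{LO18} O.~Lopusanschi and T.~Orenshtein. Ballistic random walks in random environment as rough paths: convergence and area anomaly. arXiv:1812.01403, 2018.

\bibitem[Mar66]{Mar66} G.~A. Margulis. Positive harmonic functions on nilpotent groups. \emph{Soviet Math. Dokl.} 7, 1966.

\bibitem[MF81]{MF81} V.~P. Maslov and M.~V. Fedoriuk. \emph{Semi-Classical Approximation in Quantum Mechanics}. Reidel, 1981.

\bibitem[NS66]{NS66} P.~Ney and F.~Spitzer. The Martin boundary for random walk. \emph{Trans. Amer. Math. Soc.} 121, 1966.

\bibitem[Ore21]{Ore21} T.~Orenshtein. Rough invariance principle for delayed regenerative processes. arXiv:2101.05222, 2021.

\bibitem[Pan83]{Pan83} P.~Pansu. Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es. \emph{Ergodic Theory Dynam. Systems} 3, 1983.

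\bibitem[Tan11]{Tan11} R.~Tanaka. Large deviation on a covering graph with group of polynomial growth. \emph{Math. Z.} 267, 2011.

\bibitem[Wil84]{Wil84} M.~Wilkinson. An example of phase holonomy in WKB theory. \emph{J. Phys. A} 17, 1984.

\bibitem[Woe00]{Woe00} W.~Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
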